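\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\HG}{\widehat{G}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
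\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Torelli theorems for Fano complete intersections]
{Torelli theorems for Fano complete intersections\\ with a repeated top degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth Fano complete intersections whose largest degree $d\ge3$ occurs at least twice and divides the index.
We prove that every such variety is determined by its Kuznetsov component, and that a very general one is determined by
its rational Hodge structure. Both results come from a rigidity theorem for maps between moduli spaces of linear systems.
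\end{abstract}

\maketitle

\section{Introduction}

The Torelli problem asks whether a variety can be recovered from the Hodge structure on its cohomology.
For a very general hypersurface of degree $d$ in $\PP^{N-1}$ it was solved in most cases by Donagi~\cite{Don},
who reconstructed the Jacobian ring from the infinitesimal variation of Hodge structure. Under numerical restrictions
this approach was carried over to complete intersections by Terasoma~\cite{Ter} and Konno~\cite{Kon}.
Its main limitation appears when $d$ divides $N$. The Hodge structure then sees the Jacobian ring only in degrees
divisible by $d$, and there is no evident way to get back to linear forms. For hypersurfaces of sufficiently
large degree this difficulty was overcome by Voisin~\cite{Voi}.

For Fano varieties the problem has a categorical version, in which the Hodge structure is replaced by a part of the
bounded derived category $\BD(X)$ of coherent sheaves.

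\begin{definition}
Let $X\subset\PP^{N-1}$ be a smooth complete intersection with $\omega_X=\CO_X(-\iota)$, $\iota>0$.
The {\sf Kuznetsov component} of $X$ is the subcategory
$\CA_X=\langle\CO_X,\dots,\CO_X(\iota-1)\rangle^\perp\subset\BD(X)$.
An equivalence $\CA_X\to\CA_{X'}$ is {\sf of Fourier--Mukai type} if the composition
$\BD(X)\to\CA_X\to\CA_{X'}\to\BD(X')$ is a Fourier--Mukai functor.
\end{definition}

One asks whether $\CA_X$ determines $X$. For hypersurfaces, Huybrechts and Rennemo~\cite{HR} and Pirozhkov~\cite{Pir}
recovered $X$ from $\CA_X$ together with a distinguished autoequivalence. Lin, Rennemo and Zhang~\cite{LRZ} removed the
autoequivalence when $d$ does not divide $N$, apart from a series of quartics.
The divisible case, in which $\CA_X$ is a Calabi--Yau category~\cite{Kuz04}, is again the hard one. For sufficiently large $d$
it was recently deduced from Voisin's theorem by Lin and Zhang~\cite{LZ}.

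In this paper we solve both problems in the divisible case for all Fano complete intersections that have at least two equations
of the top degree. So, we consider multidegrees $(e_1,\dots,e_s,d,\dots,d)$ in $\PP^{N-1}$, where $s\ge0$ and $d$ is repeated $c$ times, such that
\begin{equation}\label{eq-type}
d\ge3,\qquad 2\le e_j<d,\qquad c\ge2,\qquad \iota=N-cd-\sum e_j=rd\quad\text{for an integer $r\ge1$.}
\end{equation}
The smallest example is an intersection of two cubics in $\PP^8$.

\begin{theorem}\label{thm-cat}
Let $X,X'\subset\PP^{N-1}$ be smooth complex complete intersections of the same multidegree~\eqref{eq-type}.
If there is an equivalence $\CA_X\cong\CA_{X'}$ of Fourier--Mukai type, then $X\cong X'$.
\end{theorem}

\begin{theorem}\label{thm-hodge}
Let $X,X'\subset\PP^{N-1}$ be smooth complex complete intersections of the same multidegree~\eqref{eq-type} and of dimension $n$.
If $X$ is very general and the Hodge structures $H^n_\prim(X,\Q)$ and $H^n_\prim(X',\Q)$ are isomorphic, then $X\cong X'$.
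\end{theorem}

Neither the degree nor the dimension has to be large, and Theorem~\ref{thm-cat} has no genericity assumption.
On the other hand, the condition $c\ge2$ is essential for the proof, and we obtain nothing new for hypersurfaces.

We do not try to reconstruct the Jacobian ring. Instead we think of $X$ as the base locus of a linear system $\PP(F)\cong\PP^{c-1}$
of hypersurfaces of degree $d$ on the intersection $Y$ of the other equations. The Hodge structure recognizes the space $\PP(F)$,
and for each of its members it recognizes the deformations of $X$ that keep this member fixed. A local isomorphism of variations
of Hodge structure therefore gives a map between moduli spaces of hypersurfaces which is defined along a complete pencil.
We show that such a map comes from a linear one. The passage from a space of lines to the space in which they lie is
borrowed from twistor theory~\cite{War}, and the conclusion is of the same kind as the Cartan--Fubini theorem of Hwang and Mok~\cite{HM}.
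This rigidity result is proved in Section~\ref{sec-rigidity}, and Section~\ref{sec-prelim} collects the standard facts we need.

In Section~\ref{sec-torelli} we deduce the two Torelli theorems. The reduction of Theorem~\ref{thm-hodge} to a local statement
follows~\cite{Don,Voi}. Theorem~\ref{thm-cat} is reduced to the same statement by deforming the equivalence. This technique was
used for cubic fourfolds in~\cite{AT,HR}, and it was applied to pass from very general to arbitrary hypersurfaces in~\cite{LZ,Ouc}.
Finally, Section~\ref{sec-final} contains examples and describes the cases that we leave open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations and conventions}

We work over $\C$, and $\PP(W)$ is the space of lines in $W$. We fix a multidegree~\eqref{eq-type} and write
$V=\langle x_1,\dots,x_N\rangle$ for the space of linear forms. We denote by $\CU$ the variety of tuples
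$(g_1,\dots,g_s,f_1,\dots,f_c)$ of forms of this multidegree that define a smooth complete intersection $X$.
Its dimension is $n=N-1-s-c$, and
\begin{equation}\label{eq-num}
N\ge3d\ge9,\qquad n-\iota+1=c(d-1)+\sum(e_j-1)\ge4,\qquad n>2r.
\end{equation}
We put
\[
Y=\{g_1=\dots=g_s=0\},\qquad S=H^0(Y,\CO_Y(d)),\qquad F=\langle f_1,\dots,f_c\rangle\subset S.
\]
The variation of Hodge structure on $\CU$ with fibers $H^n_\prim(X,\Q)$ is denoted by $\BH$.

All small deformations of $X$ are complete intersections, and the Kuranishi space of $X$ is smooth, of a dimension which
does not depend on $X$. By~\cite{Ben} the moduli stack of smooth complete intersections of a fixed multidegree other than $(2)$
is separated and Deligne--Mumford. Thus for two families of such varieties the scheme of projective isomorphisms
is finite over the base. Since the Picard groups of our varieties are generated by $\CO(1)$, all isomorphisms are projective.

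\subsection{The Jacobian ring}\label{ss-jac}

Consider the ring $A=\C[x_1,\dots,x_N,p_1,\dots,p_c,q_1,\dots,q_s]$ with the bigrading
$\deg x_k=(1,0)$, $\deg p_i=(-d,1)$, $\deg q_j=(-e_j,1)$. Let $J\subset A$ be the ideal generated by all partial derivatives of
\[
w=\sum p_if_i+\sum q_jg_j,
\]
and let $R=A/J$.

\begin{theorem}[\cite{Ter,Kon}]\label{thm-jac}
There are isomorphisms $H^1(X,T_X)\cong R_{0,1}$ and $H^{n-k,k}_\prim(X)\cong R_{-\iota,k}$. Under these isomorphisms the
differential of the period map is given, up to nonzero constants, by the multiplications
$R_{0,1}\otimes R_{-\iota,k}\to R_{-\iota,k+1}$.
\end{theorem}

Moreover, the period map is an immersion on the Kuranishi space of $X$, see~\cite{Fle86}.

\subsection{Monodromy}\label{ss-mon}

Assume that $Y$ is smooth. Let $\Delta\subset\Gr(c,S)$ be the set of subspaces $F$ which do not define a smooth subvariety
of codimension $c$ in $Y$. It is an irreducible hypersurface. For a general $F\in\Delta$ the subvariety has a single singular
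point $y$, which is a node, and there is a unique $[f]\in\PP(F)$ singular at $y$. The tangent space to $\Delta$ at $F$ is
\begin{equation}\label{eq-tangent}
\{\varphi\in\Hom(F,S/F)\mid\varphi(f)(y)=0\}.
\end{equation}
The local monodromy around $\Delta$ is a Picard--Lefschetz transformation, and in particular it is not a scalar.

\begin{lemma}\label{lem-irr}
Any subgroup of finite index in $\pi_1(\Gr(c,S)\setminus\Delta)$ or in $\pi_1(\CU)$ acts irreducibly on $H^n_\prim(X,\C)$.
\end{lemma}

\begin{proof}
Let $f_c$ vary and keep the other equations fixed and general. By~\cite[\S4.4]{Del} the monodromy group is either finite or Zariski
dense in the symplectic or orthogonal group. It is not finite, since the period map is not constant.
\end{proof}

\subsection{Hochschild cohomology}

Let $P\in\BD(X\times X)$ be the kernel of the projection onto $\CA_X$. Then $\HH^\bullet(\CA_X)=\Ext^\bullet(P,P)$, and convolution
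with $P$ gives a restriction map $\HH^\bullet(X)\to\HH^\bullet(\CA_X)$.

\begin{lemma}\label{lem-hh}
We have $\HH^{<0}(\CA_X)=0$, and the composition $H^1(X,T_X)\to\HH^2(X)\to\HH^2(\CA_X)$ is an isomorphism.
\end{lemma}

\begin{proof}
By~\cite{Kuz15} the restriction map is an isomorphism in degrees at most $h-2$, where $h$ is the pseudoheight of the collection
$\CO_X,\dots,\CO_X(\iota-1)$. For $0\le i\le j<\iota$ the spaces $\Ext^\bullet(\CO_X(i),\CO_X(j))$ and
$\Ext^\bullet(\CO_X(j),\CO_X(i+\iota)[-n])$ are concentrated in degrees $0$ and $n$ respectively. Hence $h=n-(\iota-1)\ge4$.
It remains to apply the Hochschild--Kostant--Rosenberg isomorphism. We have $H^2(X,\CO_X)=0$. Further,
$H^0(X,\Omega_X^k(t))=0$ for $0<k<n$ and $t<k$ by~\cite[Satz~8.11]{Fle81}, so
$H^0(X,\Lambda^2T_X)=H^0(X,\Omega^{n-2}_X(\iota))=0$ by~\eqref{eq-num}.
\end{proof}

\section{A rigidity theorem for linear systems}\label{sec-rigidity}

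\subsection{The setup}\label{ss-setup}

In this section $S$ is a representation of a connected group $G$ from one of the following three examples. They correspond
to the cases when $Y$ is a projective space, a smooth quadric, or any other smooth complete intersection. We assume $N\ge9$ and $d\ge3$.

\begin{example}\label{ex-sl}
$G=\SL(V)$ and $S=\Sym^dV$.
\end{example}

\begin{example}\label{ex-so}
$G=\SO(V)$ and $S=\Sym^dV/\,Q\cdot\Sym^{d-2}V$, where $Q$ is the invariant quadratic form.
\end{example}

\begin{example}\label{ex-triv}
$G=\{1\}$ and $S$ is any vector space.
\end{example}

Let $\HG\subset\GL(S)$ be the group generated by $G$ and the scalars, and let $\hg=\fg\oplus\C$ be its Lie algebra.
We denote by $M=\Proj\C[S]^G$ the GIT quotient and by $\pi$ the quotient map, defined on semistable points of $S$ or $\PP(S)$.
Let $S^\circ\subset S$ be the open set of stable vectors with trivial stabilizer in $\HG$, and let $\PP(S^\circ)$ be its image in $\PP(S)$.
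Then $M^\circ=\pi(S^\circ)$ is a smooth open subset of $M$, its preimage is $S^\circ$, and $S^\circ\to M^\circ$ is a principal $\HG$-bundle.

\begin{proposition}\label{prop-codim}
The complement of $\PP(S^\circ)$ in $\PP(S)$ has codimension at least $3$.
\end{proposition}

We prove this in Section~\ref{ss-stable}. Now fix an integer $c$ with $2\le c\le\dim S-\dim\HG-1$.

\begin{definition}
A subspace $F\in\Gr(c,S)$ is {\sf regular} if $\PP(F)\cap\PP(S^\circ)$ contains a line and $\hg f\cap F=\C f$ for a general $f\in F$.
\end{definition}

Regular subspaces form a dense Zariski open subset of $\Gr(c,S)$. For a regular $F$ the natural map $\fg\to\Hom(F,S/F)$ is injective.
We put
\[
T_F=\Hom(F,S/F)/\fg,
\]
and for $0\ne f\in F$ we denote by $D_f\subset T_F$ the image of $\Hom(F/\C f,S/F)$. Thus $T_F$ is the tangent space to the
moduli of linear systems, and $D_f$ consists of the directions in which the member $f$ does not move.
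A {\sf slice} is a connected locally closed complex submanifold $B\subset\Gr(c,S)$ which consists of regular subspaces and whose
tangent space at each $F\in B$ maps isomorphically onto $T_F$. We denote by $\CF$ the tautological bundle on $\Gr(c,S)$.

\begin{theorem}\label{thm-rigid}
Let $\psi\colon B\to B'$ be a biholomorphism of slices and $\alpha\colon\CF|_B\to\psi^*\CF$ an isomorphism of holomorphic bundles.
Assume that
\begin{equation}\label{eq-hyp}
d\psi(D_f)=D_{\alpha(f)}\qquad\text{for all $F\in B$ and $0\ne f\in F$.}
\end{equation}
Then for any $F_0\in B$ there are $\Psi\in\GL(S)$ and a holomorphic map $g$ from a neighborhood of $F_0$ in $B$ to $\HG$
such that $\psi(F)=g(F)\Psi(F)$.
\end{theorem}

\subsection{Stable forms}\label{ss-stable}

Proposition~\ref{prop-codim} rests on two elementary lemmas.

\begin{lemma}\label{lem-count}
Let $\gamma\in\GL(V)$ be diagonalizable and not a scalar, and let $m$ be the dimension of its conjugacy class in $\GL(V)$.
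The codimension $b$ of any eigenspace of $\gamma$ in $\Sym^3V$ satisfies
\[
b\ge m+3\qquad\text{and}\qquad b\ge m/2+N+6.
\]
\end{lemma}

\begin{proof}
Take eigenvectors as the variables, and call a cubic monomial bad if it is not in the given eigenspace, so that $b$ is the
number of bad monomials. Let $a$ be the largest multiplicity of an eigenvalue on $V$. If $a\le3$, then at most $\binom N2$
squarefree monomials and at most $3N$ other monomials are not bad. Hence
$b\ge\binom{N+2}3-\binom N2-3N\ge N^2-N+3\ge m+3$.

Let $a\ge4$. We use the letter $x$ for the variables in a fixed eigenspace of dimension $a$, and $y$ for the others.
Then $m=2a(N-a)+2t$, where $t$ is the number of unordered pairs $y,y'$ with different eigenvalues.
For each such pair the monomials $xyy'$, $y^2y'$, $yy'^2$ have three different eigenvalues, which gives $2t$ bad monomials.
If for some $y$ the monomials $xx'y$ are bad, then together with $xy^2$ or $y^3$ they give at least $\binom{a+1}2+1\ge2a+3$ bad monomials.
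The remaining variables $y$, say $a'$ of them, have a common eigenvalue. If $a'>0$, then all monomials $xx'x''$ are bad, and so are all
monomials $xyy'$ with $y,y'$ among the remaining variables. Their number is $\binom{a+2}3+a\binom{a'+1}2\ge2aa'+3$.
No monomial was counted twice, so $b\ge m+3$.

If $a\le N-2$, then $m\ge4N-8\ge2N+6$ and the second inequality follows from the first.
If $a=N-1$, then $m=2N-2$ and $b\ge\binom N2\ge2N+5$.
\end{proof}

\begin{lemma}\label{lem-stable}
If a form $f\in\Sym^dV$ is not stable for $\SL(V)$, then the hypersurface $f=0$ has either infinitely many singular points or
a singular point of corank at least $2$.
\end{lemma}

\begin{proof}
Assume the singular locus is finite. By the Hilbert--Mumford criterion there are coordinates with weights $w_1\le\dots\le w_N$,
not all zero and with zero sum, such that all monomials of $f$ have nonnegative weight.
Let $L_k=\{x_{k+1}=\dots=x_N=0\}\cong\PP^{k-1}$. If $\partial_jf$ does not vanish identically on $L_k$, then $w_j\ge-(d-1)w_k$.
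There are at least $k-1$ such indices $j$, so
\[
w_{N-k+2}\ge-(d-1)w_k\qquad\text{for $k\ge2$.}
\]
Suppose that $L_1$ is not a singular point. Then also $w_N\ge(d-1)|w_1|$. If $w_1,\dots,w_l$ are the negative weights, we get
\[
|w_1|+\dots+|w_l|=\sum_{w_j>0}w_j\ge(d-1)\bigl(|w_1|+|w_3|+\dots+|w_l|\bigr).
\]
This forces $d=3$ and the weights to be proportional to $(-1,-1,0,\dots,0,2)$. Then only $\partial_Nf$ can be nonzero on $L_2$,
so $L_2$ contains a singular point, which we move to $L_1$ by changing $x_1,x_2$.

Thus we may assume that $L_1$ is singular. If its corank is at most $1$, the Hessian has a nonzero minor of size $N-2$.
So $f$ contains $N-2$ monomials $x_1^{d-2}x_ix_j$ in which $i$, and likewise $j$, runs through all but one of the indices $2,\dots,N$.
The sum of their weights is at most $(4-(N-2)(d-2))|w_1|<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-codim}]
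In Example~\ref{ex-triv} the complement is empty. In the other two cases let $\gamma\in G$ be diagonalizable and not a scalar.
Let $b'$ be the codimension of one of its eigenspaces in $S$ and $m'$ the dimension of its conjugacy class in $G$.
In Example~\ref{ex-sl} multiplication by $x_1^{d-3}$ and Lemma~\ref{lem-count} give $b'-m'\ge3$.
In Example~\ref{ex-so} the monomials in eigenvectors that are not divisible by the leading monomial of $Q$ form a basis of $S$.
This excludes $N$ cubic monomials, and we multiply the others by a power of a variable not occurring in the leading monomial.
Since $\fg\cong\Lambda^2V$ and $V\cong V^\vee$, we have $m'\le m/2$. Thus Lemma~\ref{lem-count} gives $b'-m'\ge6$.

A stable point outside $\PP(S^\circ)$ is an eigenvector of a nonscalar element of finite order. There are countably many
conjugacy classes of such elements, so these points form a subset of codimension at least $3$.

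It remains to treat the points which are not stable. In Example~\ref{ex-sl} we apply Lemma~\ref{lem-stable}.
Forms with a singular point of corank at least $2$ have codimension at least $4$. Being singular at three noncollinear points
imposes $3N$ conditions, and the points depend on $3N-3$ parameters. For three collinear points there are at least $3N-2$
conditions and $2N-1$ parameters. So forms with infinitely many singular points have codimension at least $3$.
In Example~\ref{ex-so} the locus in question is a finite union of sets $G\cdot S^{\ge0}$, where the superscript refers to the
weights of a one-parameter subgroup. Such a set has codimension at least $\dim S^{<0}-\dim\fg^{<0}$. As $S$ and $\fg$ are selfdual,
this equals $(b'-m')/2\ge3$, where $\gamma$ is a general element of the subgroup and the eigenvalue is $1$.
\end{proof}

\subsection{The map on members}

We start the proof of Theorem~\ref{thm-rigid}. For a regular $F$ the complement of $\PP(S^\circ)$ in $\PP(F)$ has codimension at least $2$.
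So we can fix a line $\ell\subset\PP(F_0)$ such that both $\ell$ and $\alpha(\ell)$ lie in $\PP(S^\circ)$.
On a neighborhood of $\{F_0\}\times\ell$ in $\PP(\CF|_B)$ we have two maps to $M^\circ$,
\[
e(F,f)=\pi(f)\qquad\text{and}\qquad e'(F,f)=\pi(\alpha(f)).
\]
They are submersions, because $B$ and $B'$ are slices. The next lemma says that the orbit of $\alpha(f)$ locally depends only on the
orbit of $f$, and not on the linear system in which $f$ is included.

\begin{lemma}\label{lem-leaves}
We have $\Ker de=\Ker de'$.
\end{lemma}

\begin{proof}
These are subbundles of the same rank, so it is enough to prove one inclusion on the dense open set where
$\hg\,\alpha(f)\cap\psi(F)=\C\alpha(f)$. Let $\Lambda$ be a small piece of a fiber of $e$ in this set. By the definition of $D_f$,
the tangent space to $\Lambda$ at $(F,f)$ projects onto $D_f$. Choose holomorphic maps $h_1,\dots,h_c\colon\Lambda\to S$ which give a
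basis of $F'=\psi(F)$ with $[h_1]=[\alpha(f)]$.

By~\eqref{eq-hyp}, for each tangent vector to $\Lambda$ the homomorphism $h_i\mapsto dh_i \bmod F'$ represents an element of
$D_{h_1}$, and all elements of $D_{h_1}$ arise in this way. So there are a unique $\hg$-valued holomorphic $1$-form $\theta$ and unique
holomorphic $1$-forms $\beta_2,\dots,\beta_c$ on $\Lambda$ such that
\begin{equation}\label{eq-dh}
dh_1=\theta h_1+\sum_{j\ge2}\beta_jh_j.
\end{equation}
Put $\omega_j=dh_j-\theta h_j$. The map $\Hom(F'/\C h_1,S/F')\to D_{h_1}$ is bijective, since $\hg h_1\cap F'=\C h_1$.
Therefore $(\omega_2,\dots,\omega_c)$ maps the tangent space of $\Lambda$ onto $(S/F')^{c-1}$.

Now differentiate~\eqref{eq-dh}, substitute~\eqref{eq-dh} for $dh_1$ in the result, and reduce modulo $\hg h_1+F'$. This gives
\[
\sum_{j\ge2}\beta_j\wedge\omega_j\equiv0\pmod{\hg h_1+F'}.
\]
Fix a point of $\Lambda$. By our bound on $c$ there are two independent linear functions $\nu_1,\nu_2$ on $S/(\hg h_1+F')$.
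The $2(c-1)$ covectors $\nu_i(\omega_j)$ are linearly independent. By Cartan's lemma each $\beta_k$ lies in the span of the
$\nu_1(\omega_j)$, and also in the span of the $\nu_2(\omega_j)$. Hence $\beta_k=0$. Then~\eqref{eq-dh} says that $e'$ is constant on $\Lambda$.
\end{proof}

The map $G\times\PP(\CF|_B)\to\PP(S)$, $(\gamma,F,f)\mapsto\gamma f$, is a submersion which embeds the compact curve
$\{1\}\times\{F_0\}\times\ell$. So this curve has a neighborhood on which the fibers are connected. By Lemma~\ref{lem-leaves}
the map $(\gamma,F,f)\mapsto e'(F,f)$ descends to a holomorphic map $\Phi$ from a connected neighborhood of $\ell$ in $\PP(S)$ to $M^\circ$.
It is locally constant on $G$-orbits, and
\begin{equation}\label{eq-phi}
\Phi(f)=\pi(\alpha(f))\qquad\text{for all $(F,f)$ close to $\{F_0\}\times\ell$.}
\end{equation}

\subsection{Extension to the quotient}

Choose $k$ such that $\CO_M(k)$ is very ample, and put $C=\bigoplus_i\C[S]^G_{ik}$.

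\begin{lemma}\label{lem-aut}
There is an automorphism $\rho$ of the graded ring $C$ such that $\Phi=\phi\circ\pi$, where $\phi$ is the corresponding automorphism of $M$.
\end{lemma}

\begin{proof}
A meromorphic function on a connected neighborhood of a line in a projective space is rational~\cite{Bar,Cho}.
So $\Phi$ extends to a dominant $G$-invariant rational map $\PP(S)\dashrightarrow M$, which descends to $\phi\colon M\dashrightarrow M$.
The same construction for $\psi^{-1}$ and $\alpha^{-1}$ gives a map $\phi'$. By~\eqref{eq-phi} the maps $\phi$ and $\phi'$ are mutually inverse.

Let $\Omega\subset\PP(S^\circ)$ be the Zariski open set where $\Phi$ is regular and takes values in $M^\circ$. It contains $\ell$,
so its complement in $\PP(S)$ has codimension at least $2$. By~\eqref{eq-phi} the line bundle $\Phi^*\CO_M(k)$ has degree $k$ on $\ell$,
so it is isomorphic to $\CO_\Omega(k)$. Pulling back sections we get a graded homomorphism $\rho\colon C\to\C[S]$.
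Homogeneous elements of its image have $G$-invariant divisors, hence lie in $C$, since $G$ has no characters.
In the same way $\phi'$ gives $\rho'\colon C\to C$. Both compositions act trivially on ratios of elements of the same degree.
So they are injective, hence bijective, on each graded component.
\end{proof}

We keep the notation $\Omega$. Let $W\subset S$ be a subspace with $\PP(W)\cap\Omega\ne\varnothing$. A linear map $\sigma\colon W\to S$ is
called a {\sf lift} if $\sigma(f)\in S^\circ$ and $\pi(\sigma(f))=\Phi(f)$ for all $[f]\in\PP(W)\cap\Omega$.
If $\PP(W)$ is a line in $\Omega$, then two lifts differ by a morphism $\PP(W)\to\HG$. Such a morphism is constant, so a lift on
this line is unique up to $\HG$.

\subsection{Lifting to planes}

By~\eqref{eq-phi} the map $\Phi$ has a lift on $\ell$. The obstruction to having one on a plane is a second Chern class,
and we compute it by comparing two resolutions of the tangent bundle of $M^\circ$.

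\begin{proposition}\label{prop-plane}
The map $\Phi$ has a lift on a general plane in $\PP(S)$.
\end{proposition}

\begin{proof}
Let $M_1=M^\circ\cap\phi^{-1}(M^\circ)=\pi(\Omega)$. Its complement in $M^\circ$ has codimension at least $2$.
Let $\CP$ be the pullback under $\phi$ to $M_1$ of the principal bundle $S^\circ\to M^\circ$. The associated vector bundle
$\CE=\CP\times^{\HG}S$ has a tautological section $\tau$, and there is an exact sequence
\begin{equation}\label{eq-seq}
0\to\ad\CP\to\CE\to T_M\to0,
\end{equation}
where the first map is the action on $\tau$ and the second is $d\phi^{-1}\circ d\pi$.

The reflexive extension of $\CE$ to $M^\circ$ is locally free on an open set $M_2\supset M_1$ whose complement has codimension at least $3$.
The reduction of the structure group to $\HG$ extends to $M_2$, because $\GL(S)/\HG$ is affine. The section $\tau$ and the maps
in~\eqref{eq-seq} extend as well.

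Let us check that~\eqref{eq-seq} is exact on $M_2$. For invariants $I\in\C[S]^G_k$ the expressions $I(\tau)$ are sections of a line bundle
associated with $\CP$. Over $M_1$, hence also over $M_2$, this line bundle is identified with $\phi^*\CO_M(k)$ so that $I(\tau)=\phi^*I$.
These sections have no common zeros. Thus in a local trivialization of $\CP$ the section $\tau$ is a map to the semistable locus of $S$
with $\pi\circ\tau=\phi$. Since $\phi$ is an automorphism of $M$, the differential $d\pi$ is surjective at all points of the image of $\tau$.
So $\CE\to T_M$ is surjective. The map from $\ad\CP$ to its kernel is a map of vector bundles which is an isomorphism outside
codimension $2$, hence an isomorphism.

By Proposition~\ref{prop-codim} a general plane $\Pi\subset\PP(S)$ lies in $\pi^{-1}(M_2)$. We pull everything back to $\Pi$.
Besides~\eqref{eq-seq} we have on $\Pi$ the exact sequence
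\begin{equation}\label{eq-seq2}
0\to\hg\otimes\CO_\Pi\to S\otimes\CO_\Pi(1)\to\pi^*T_M\to0.
\end{equation}
Let $\CP'$ be the twist of $\CP$ by $\CO(-1)$ through the central subgroup $\C^\times\subset\HG$. Its associated bundles are $\CE(-1)$ and $\ad\CP$.
The lift $\alpha$ trivializes $\CE(-1)$ on $\ell$. Therefore $\CE(-1)$ is trivial on a general line of $\PP(S)$, and so on some line of $\Pi$.
In particular $c_1(\CE(-1))=0$. Comparing the Chern characters in~\eqref{eq-seq} and~\eqref{eq-seq2} we obtain
\begin{equation}\label{eq-ch}
\ch_2(\CE(-1))=\ch_2(\ad\CP).
\end{equation}

We claim that both sides vanish. In Example~\ref{ex-triv} the bundle $\ad\CP$ is trivial. In the other examples $\fg$ is simple.
As $c_1(\CE(-1))=0$, Chern--Weil theory gives $\ch_2(\CE(-1))=\kappa\ch_2(\ad\CP)$, where $\kappa$ is the ratio of the trace form of $S$
to the Killing form. Take $\xi=\mathrm{diag}(1,0,\dots,0,-1)$, in coordinates with $Q=x_1x_N+x_2^2+\dots+x_{N-1}^2$ in Example~\ref{ex-so}.
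The trace of $\xi^2$ on $\fg$ is at most $4N$. The products of $x_1$ or $x_N$ with monomials in $x_2,\dots,x_{N-1}$ show that its trace on $S$
is at least $(N-1)(N-2)>4N$. So $\kappa>1$, and the claim follows from~\eqref{eq-ch}.

A vector bundle on $\PP^2$ which is trivial on a line and has $c_2=0$ is trivial. Indeed, its twist by $\CO(-1)$ has no $H^0$ and no $H^2$,
hence no $H^1$ by Riemann--Roch, so a trivialization extends from the line. Thus $\CE(-1)$ is trivial on $\Pi$.
The bundle $\CP'$ is then given by a morphism from $\Pi$ to the affine variety $\GL(S)/\HG$, so it is trivial too.
In a trivialization of $\CP'$ the section $\tau\in H^0(\Pi,S\otimes\CO_\Pi(1))$ is the required lift.
\end{proof}

\subsection{Proof of the Theorem}

Fix a general $f_0\in S$ and a vector $f_0'\in S^\circ$ over $\Phi(f_0)$. For a general $f\in S$ the line $\PP(\langle f_0,f\rangle)$ lies in $\Omega$.
By Proposition~\ref{prop-plane} it has a lift, and exactly one of its lifts takes $f_0$ to $f'_0$. Let $\Psi(f)$ be the value of this
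lift at $f$. This defines a rational map $\Psi\colon S\dashrightarrow S$. By uniqueness, on a general plane through $[f_0]$
it agrees with a lift on that plane. Hence $\Psi(f+\tilde f)=\Psi(f)+\Psi(\tilde f)$ for general $f$ and $\tilde f$, and so $\Psi$ is linear.

For $I\in\C[S]^G_k$ the ratio of $I\circ\Psi$ and $\rho(I)$ does not depend on $I$. The forms $\rho(I)$ have degree $k$ and no common factor,
so this ratio is a nonzero constant. It follows that $\Psi$ is a lift on the whole of $S$. It also follows, as $\rho$ is surjective,
that all invariants of degree $k$ are unchanged by translations by $\Ker\Psi$. The vectors with this property form a proper
$G$-submodule of $S$. It is zero in Examples~\ref{ex-sl} and~\ref{ex-so} because $S$ is irreducible, and it is evidently zero in Example~\ref{ex-triv}.
Thus $\Psi\in\GL(S)$.

Finally, by~\eqref{eq-phi} we have $\alpha(f)=g(F,f)\Psi(f)$ near $\{F_0\}\times\ell$ for a unique holomorphic map $g$ to $\HG$.
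For $F$ close to $F_0$ the map $g(F,-)$ is defined on a connected neighborhood of a line in $\PP(F)$, so it is constant there.
By linearity $\alpha=g(F)\Psi$ on all of $F$, and Theorem~\ref{thm-rigid} is proved.\qed

\section{Torelli theorems}\label{sec-torelli}

\subsection{Recovering the linear system}

We return to a complete intersection $X$ of multidegree~\eqref{eq-type}. We say that $X$ is {\sf good} if it has equations such that
\begin{enumerate}
\item[(a)] $Y$ is smooth;
\item[(b)] $F\subset S$ is regular;
\item[(c)] if $e_j=d-1$, then no derivative $\partial_vg_j$ with $0\ne v\in V^\vee$ vanishes on $X$.
\end{enumerate}
In (b) we use Example~\ref{ex-sl} if $s=0$, Example~\ref{ex-so} if $Y$ is a quadric, and Example~\ref{ex-triv} otherwise.
In each case $\fg$ is the Lie algebra of the automorphism group of $Y$, and the inequality $c\le\dim S-\dim\HG-1$ holds.
All three conditions hold on a dense Zariski open subset of $\CU$. For (c), choose coordinates in which the zero locus
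of the equations of degree at most $d-2$ contains the coordinate points, and note that $g_j=\sum x_k^{d-1}$ has the required property.

Put $E=\langle p_1,\dots,p_c\rangle=F^\vee$ and $T=R_{0,1}=H^1(X,T_X)$. The image of $E\otimes\Sym^dV$ in $T$ is the space
$T_F=\Hom(F,S/F)/\fg$ of deformations of $X$ inside $Y$. Since $\iota=rd$, the only monomials of bidegree $(-\iota,r)$ are the monomials
in $p_1,\dots,p_c$. Therefore
\[
H^{n-r,r}_\prim(X)=R_{-\iota,r}=\Sym^rE.
\]
This is where the divisibility of the index is used. Let
\[
K=\Ker\bigl(T\otimes H_\prim^{n-r,r}(X)\to H_\prim^{n-r-1,r+1}(X)\bigr),
\]
and for $\lambda\in H_\prim^{n-r,r}(X)^\vee=\Sym^rF$ put $K_\lambda=(\id\otimes\lambda)(K)\subset T$.
These subspaces depend only on the infinitesimal variation of Hodge structure.

\begin{proposition}\label{prop-ivhs}
Let $X$ be good and $\lambda\ne0$. If $\lambda=f^r$ with $f\in F$, then $K_\lambda=D_f\ne T_F$. Otherwise $K_\lambda=T_F$.
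\end{proposition}

\begin{proof}
Let $Z=\Ker(E\otimes\Sym^rE\to\Sym^{r+1}E)$. The multiplication $A_{0,1}\otimes\Sym^rE\to A_{-\iota,r+1}$ has kernel $Z\otimes\Sym^dV$,
and its image consists of the elements of degree at most $1$ in the variables $q_j$. We claim that the intersection of this image with $J$
is $J_{0,1}\cdot\Sym^rE$.

Write an element of the intersection as $\sum a_k\,\partial w/\partial x_k+b$, where $b$ lies in the ideal generated by the $f_i$ and $g_j$.
For degree reasons
\[
a_k\in V\cdot\Sym^rE\ \oplus\bigoplus_{e_j=d-1}q_j\Sym^{r-1}E.
\]
The components in the first summand contribute an element of $J_{0,1}\cdot\Sym^rE$. The others contribute
$\sum_{j,\mu}q_j\,\mu\,\partial_{v_{j\mu}}w$, where $\mu$ runs through the monomials in $\Sym^{r-1}E$ and $v_{j\mu}\in V^\vee$.
The coefficient of $q_j^2\mu$ in this sum is $\partial_{v_{j\mu}}g_j$. It must be cancelled by $b$, so it vanishes on $X$,
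and $v_{j\mu}=0$ by~(c). Then $b$ has degree at most $1$ in the $q_j$, hence lies in $J_{0,1}\cdot\Sym^rE$. This proves the claim.

By Theorem~\ref{thm-jac} it follows that $K$ is the image of $Z\otimes\Sym^dV$. So $K_\lambda$ is the image of $E_\lambda\otimes\Sym^dV$,
where $E_\lambda=(\id\otimes\lambda)(Z)\subset E$. A nonzero $f\in F$ annihilates $E_\lambda$ if and only if the tensor $f\otimes\lambda$
is symmetric, that is, if and only if $\lambda$ is proportional to $f^r$. Thus $E_\lambda=f^\perp$ in the first case and $E_\lambda=E$ in the second.
Finally, $T_F/D_f\cong S/(F+\fg f)\ne0$.
\end{proof}

\subsection{Hodge correspondences}

Both Torelli theorems are consequences of the following statement.

\begin{theorem}\label{thm-corr}
Let $\Gamma$ be a smooth connected algebraic variety and $u,u'\colon\Gamma\to\CU$ two morphisms, with $u$ dominant.
Let $\chi\colon u^*\BH\to u'^*\BH$ be an isomorphism of variations of Hodge structure. Then for every $\gamma\in\Gamma$
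there is an isomorphism $X_{u(\gamma)}\cong X_{u'(\gamma)}$ whose action on primitive cohomology is proportional to $\chi_\gamma$.
\end{theorem}

\begin{proof}
Near a general point of $\Gamma$ the morphisms $u$ and $u'$ give maps to the Kuranishi spaces $\mathcal B$ and $\mathcal B'$ of the two fibers,
and the first map is a submersion. The period maps of $\mathcal B$ and $\mathcal B'$ are immersions, they agree on $\Gamma$ by means of $\chi$,
and $\dim\mathcal B=\dim\mathcal B'$. So $u'$ is the composition of $u$ with a local biholomorphism $\psi\colon\mathcal B\to\mathcal B'$
which is covered by an isomorphism of variations of Hodge structure. In particular, for all $\gamma$ in a nonempty Euclidean open subset
of $\Gamma$ both $X=X_{u(\gamma)}$ and $X'=X_{u'(\gamma)}$ are good. We first prove that $X\cong X'$ for such $\gamma$.
We shrink $\mathcal B$ and $\mathcal B'$ so that all their points are good.

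By Proposition~\ref{prop-ivhs} the subspace $T_F\subset T$ is the sum of all $K_\lambda$, so it is preserved by $d\psi$.
These subspaces are tangent to the fibers of the map from $\mathcal B$ to the Kuranishi space of $Y$, and the fiber through $X$ is identified
with a slice $B\subset\Gr(c,S)$. Thus $\psi$ restricts to a biholomorphism from $B$ to a slice $B'\subset\Gr(c,S')$, where
$S'=H^0(Y',\CO_{Y'}(d))$. Again by Proposition~\ref{prop-ivhs}, the Veronese variety $\PP(F)\subset\PP(\Sym^rF)$ is the set of $\lambda$
with $K_\lambda\ne T_F$. So the isomorphism of Hodge bundles induces an isomorphism $\PP(\CF|_B)\cong\PP(\psi^*\CF)$.
Locally it lifts to an isomorphism $\alpha$ of vector bundles, and $\alpha$ satisfies~\eqref{eq-hyp}.

As $S$ and $S'$ are isomorphic representations, Theorem~\ref{thm-rigid} applies. It gives a linear isomorphism $\Psi\colon S\to S'$
such that the family of subvarieties of $Y'$ defined by $\Psi(F)$, $F\in B$, is isomorphic to the family defined by $\psi(F)$.
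Hence the variations of Hodge structure $\BH$ and $\Psi^*\BH$ are isomorphic over $B$, and so, using the action of $G$,
over a Euclidean open subset of $\Gr(c,S)$.

Both variations are defined on the complement of $\Delta\cup\Psi^{-1}(\Delta')$, where $\Delta$ and $\Delta'$ are the hypersurfaces from Section~\ref{ss-mon}.
Our isomorphism stays a Hodge class under analytic continuation. Its monodromy translates are Hodge classes of the same norm
and with bounded denominators, so there are finitely many of them. Thus it commutes with a normal subgroup of finite index in the
fundamental group. By Lemma~\ref{lem-irr} and Schur's lemma it commutes with the whole group up to scalars.
The local monodromy of $\BH$ around $\Delta$ is not a scalar, so that of $\Psi^*\BH$ is nontrivial. Therefore $\Psi(\Delta)=\Delta'$.

By~\eqref{eq-tangent} the conormal line to $\Delta$ at a general point is spanned by $f\otimes\mathrm{ev}_y\in F\otimes S^\vee$, and the
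points $y$ that occur are dense in $Y$. So $\Delta$ determines the subvariety $Y\subset\PP(S^\vee)$, and the transpose of $\Psi$
takes $Y'$ onto $Y$. It follows that $X=Y\cap\PP(F^\perp)$ is isomorphic to $Y'\cap\PP(\Psi(F)^\perp)\cong X'$.

Now consider the scheme of isomorphisms between the two families over $\Gamma$. It is finite over $\Gamma$, and its image contains a Euclidean
open set. So one of its irreducible components surjects onto $\Gamma$. On this component $\chi$ and the tautological isomorphism
give two isomorphisms of the same local systems. They are proportional by Lemma~\ref{lem-irr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hodge}]
By the theorem of Cattani, Deligne and Kaplan~\cite{CDK}, the triples consisting of two points of $\CU$ and an isomorphism between their
rational Hodge structures form a countable union of algebraic varieties. Remove from $\CU$ the images of those irreducible components
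which do not dominate it under the first projection. For a resolution of singularities of any other component
Theorem~\ref{thm-corr} applies.
\end{proof}

\subsection{Deformations of equivalences}

Let $\CI$ be the stack over $\CU\times\CU$ of perfect complexes $\CK$ on $X\times X'$ whose Fourier--Mukai functor vanishes on
$\CO_X,\dots,\CO_X(\iota-1)$ and restricts to an equivalence $\CA_X\to\CA_{X'}$.

\begin{lemma}\label{lem-deform}
The stack $\CI$ is algebraic and locally of finite type, and its first projection to $\CU$ is smooth.
\end{lemma}

\begin{proof}
For a point $\CK$ of $\CI$ convolution with the inverse kernel identifies $\Ext^\bullet(\CK,\CK)$ with $\HH^\bullet(\CA_{X'})$.
So $\Ext^{<0}(\CK,\CK)=0$ by Lemma~\ref{lem-hh}. The conditions defining $\CI$ are open, since they express the vanishing of finitely many
perfect complexes, including the cones of the unit and the counit. Hence $\CI$ is an open substack of Lieblich's algebraic stack of complexes~\cite{Lie}.

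Consider a point of $\CI$ over a local Artinian ring, with closed fiber $(X,X',\CK)$, and a lift of the first variety along an extension
with kernel $\C$. Choose any lift of the second variety. The obstruction to lifting the complex lies in $\Ext^2(\CK,\CK)$.
It is the product of the Atiyah and Kodaira--Spencer classes~\cite{HT}. So if we change the lift of the second variety by
$v\in H^1(X',T_{X'})$, the obstruction changes, up to sign, by the image of $v$ under
\[
H^1(X',T_{X'})\to\HH^2(X')\to\HH^2(\CA_{X'})\cong\Ext^2(\CK,\CK).
\]
This map is surjective by Lemma~\ref{lem-hh}, and every $v$ is realized by a change of the equations. Thus for a suitable choice the
obstruction vanishes, which proves smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cat}]
The given equivalence is a point of $\CI$. Let $\Gamma\to\CI$ be a connected smooth chart of finite type through this point, and let
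$u,u'\colon\Gamma\to\CU$ be the projections. By Lemma~\ref{lem-deform} the variety $\Gamma$ is smooth and $u$ is dominant.
The K\"unneth component of the Mukai vector of the universal kernel in $H^n_\prim\otimes H^n_\prim$ is a morphism
$\chi\colon u^*\BH\to u'^*\BH$ of variations of Hodge structure.

Let us check that $\chi\ne0$. Primitive classes are orthogonal to all powers of the hyperplane class, so the projection onto $\CA_X$
acts on them as the identity. Hence the cohomological transform defined by $\CK$ is injective on $H^n_\prim(X,\C)$.
It takes $H^{n-r,r}_\prim(X)\ne0$ into $\bigoplus_{p-q=n-2r}H^{p,q}(X')$, and this sum equals $H^{n-r,r}_\prim(X')$ because $n>2r$.
So $\chi\ne0$.

The image of $\pi_1(\Gamma)$ in $\pi_1(\CU)$ under $u$ has finite index, so $u^*\BH$ is irreducible by Lemma~\ref{lem-irr}.
Thus $\chi$ is an isomorphism, and Theorem~\ref{thm-corr} gives $X\cong X'$.
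\end{proof}

The same proof gives information about autoequivalences.

\begin{corollary}
Let $X$ be a smooth complete intersection of multidegree~\eqref{eq-type}. Any autoequivalence of $\CA_X$ of Fourier--Mukai type acts on
$H^n_\prim(X,\Q)$ as a scalar multiple of an automorphism of $X$.
\end{corollary}

Here the action is the one given by the K\"unneth component $\chi$ above.

\section{Examples and remaining cases}\label{sec-final}

\subsection{Examples}

Any multidegree whose largest entry $d\ge3$ is repeated satisfies~\eqref{eq-type} for infinitely many $N$.
The first cases are the following:
\begin{itemize}
\item sixfolds of type $(3,3)$ in $\PP^8$;
\item sevenfolds of type $(2,3,3)$ in $\PP^{10}$;
\item eightfolds of type $(3,3,3)$ in $\PP^{11}$ and of type $(2,2,3,3)$ in $\PP^{12}$;
\item ninefolds of types $(3,3)$ and $(4,4)$ in $\PP^{11}$.
\end{itemize}
When all degrees are equal, condition~\eqref{eq-type} says that $X$ is Fano and $d$ divides $N$. The members of $\PP(F)$ then belong
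to the divisible series excluded by Donagi. The proof uses no Torelli theorem for these hypersurfaces.

\subsection{Remaining cases}

If $d$ does not divide the index, the extreme Hodge component of $X$ is no longer a symmetric power of $F^\vee$, and
Proposition~\ref{prop-ivhs} needs a replacement. Theorem~\ref{thm-rigid} does not involve the index, so the missing step
is an intrinsic description of the subspaces $D_f$.

If the top degree occurs only once, the space $\PP(F)$ is a point and the argument does not start.
It would be interesting to characterize pencils among all curves in the moduli space of hypersurfaces in terms of the variation
of Hodge structure, since this would give access to the methods of Section~\ref{sec-rigidity} in that case as well.

\end{document}
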